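\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Cycle Traversability for Highly Connected Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_\Sigma(k,t)$ be the largest $m$ such that every $k$-connected graph embedded in the closed surface $\Sigma$ has a cycle through any $m$ given vertices which avoids any $t$ other given vertices. Gy\H{o}ri, Plummer, Ye and Zha asked for the value of this function.

We prove that, if $k\ge 50$ or $t\ge 8$, and the complete bipartite graph $K_{k,k-t+1}$ does not embed in $\Sigma$, then every $k$-connected graph in $\Sigma$ is Hamiltonian after the deletion of any $t$ vertices. We also construct embeddings which show that this is best possible when $7t\le k-8$, and when $2t\le k+2$ if $\Sigma$ is nonorientable. In these ranges $f_\Sigma(k,t)$ is either $k-t$ or $\infty$, and we find exactly where it jumps. For all other $t$ we locate the jump asymptotically.

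In particular, if $\Sigma$ has Euler genus $g\ge 1128$, then the least connectivity which forces a graph in $\Sigma$ to be Hamiltonian is $\lfloor (5+\sqrt{8g+1})/2\rfloor$. For all but finitely many surfaces, this closes the gap between bounds given by Duke in 1972.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. A graph has {\em property $C(m,t)$} if, for any disjoint vertex sets $S$ and $Z$ of sizes $m$ and $t$, some cycle contains $S$ and misses $Z$. Throughout the paper, $0\le t\le k-2$. By a theorem of Dirac \cite{D2}, every $k$-connected graph is $C(k-t,t)$.

Gy\H{o}ri, Plummer, Ye and Zha \cite{GPYZ} studied how far this can be improved in special families of graphs. For a closed surface $\Sigma$, let $f_\Sigma(k,t)$ be the largest $m$ such that all $k$-connected graphs embedded in $\Sigma$ are $C(m,t)$. We put $f_\Sigma(k,t)=\infty$ if all these graphs are Hamiltonian after the deletion of any $t$ vertices. For the sphere this function is known; for example, $f_\Sigma(4,t)=\infty$ by theorems of Tutte \cite{T} and of Thomas and Yu \cite{TY}. The problem of determining it for the other surfaces is posed at the end of \cite{GPYZ}.

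There is an obvious obstruction. If $k$ vertices separate $k-t+1$ others from one another, and we delete $t$ of the former, then no cycle contains all of the latter. The cost of embedding this configuration is given by the following theorem. The {\em Euler genus} of a surface is twice its number of handles if it is orientable, and its number of crosscaps otherwise.

\begin{thm}[Ringel \cite{R1,R2}]\label{thm:ringel}
For $m,n\ge 3$, the graph $K_{m,n}$ embeds in a closed surface of Euler genus $g$ if and only if $(m-2)(n-2)\le 2g$.
\end{thm}

Taking $K_{k,k+1}$, we see that $f_\Sigma(k,t)=k-t$ whenever $(k-1)(k-2)\le 2g$. So on a surface of large genus the small values of $k$ present no difficulty, and the question is what happens beyond them. For $t=0$ this question goes back to Duke \cite{Du}. He showed that the least connectivity forcing Hamiltonicity on the orientable surface of genus $\gamma$ is at least $\lfloor(5+\sqrt{16\gamma+1})/2\rfloor$, which is about $2\sqrt\gamma$, and at most about $\sqrt{6\gamma}$. Schmeichel and Bloom \cite{SB} bounded the number of components left by a vertex cut in terms of connectivity and genus. Their bound shows that the graphs between Duke's two values are 1-tough, but this does not imply that they are Hamiltonian. We are not aware of a later determination of the threshold.

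Our main result says that no obstruction has smaller genus than the obvious one.

\begin{thm}\label{thm:main}
Suppose that $k\ge 50$ or $t\ge 8$. Let $G$ be a $k$-connected graph embedded in a closed surface of Euler genus $g$, where
\[ 2g<(k-2)(k-t-1). \]
Then $G-Z$ is Hamiltonian for every set $Z$ of $t$ vertices.
\end{thm}

For $t\ge 2$ the graph $K_{k,k-t+1}$ is not $k$-connected, so it does not show that Theorem~\ref{thm:main} is sharp. We prove that the missing edges can be added without increasing the genus. This gives the following answer to the problem from \cite{GPYZ}.

\begin{thm}\label{thm:exact}
Let $\Sigma$ be a closed surface of Euler genus $g$, and let $k\ge 50$ or $t\ge 8$. Suppose that $7t\le k-8$, or that $\Sigma$ is nonorientable and $2t\le k+2$. Then
\[ f_\Sigma(k,t)=\begin{cases} k-t & \text{if } (k-2)(k-t-1)\le 2g,\\ \infty & \text{otherwise.}\end{cases} \]
\end{thm}

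\begin{cor}\label{cor:duke}
Let $\Sigma$ be a closed surface of Euler genus $g\ge 1128$. Then the following hold:\\
(1) the formula in Theorem~\ref{thm:exact} is valid for all $t\le 6$ and all $k\ge t+2$;\\
(2) every $k$-connected graph embedded in $\Sigma$ is Hamiltonian if and only if $k\ge\lfloor (5+\sqrt{8g+1})/2\rfloor$.
\end{cor}

Thus Duke's lower bound is the truth for all $\gamma\ge 564$. When $t$ is larger than about $k/2$, the formula changes. The next theorem covers all values of $t$, up to a lower order term.

\begin{thm}\label{thm:asymp}
Let $\varphi(k,t)=\max\{k(k-t)/2,\ k(2k-t)/6\}$. There is an absolute constant $K$ such that, for every closed surface $\Sigma$ of Euler genus $g$,
\[ f_\Sigma(k,t)=\begin{cases} k-t & \text{if } g\ge\varphi(k,t)+Kk^{3/2},\\ \infty & \text{if } g\le\varphi(k,t)-Kk^{3/2}.\end{cases} \]
\end{thm}

Section 2 contains a refinement of Euler's formula for a graph with a given independent set. In Sections 3 and 4 we apply it to the two independent sets which arise from a longest cycle, and prove Theorem~\ref{thm:main}. The embeddings needed for Theorems~\ref{thm:exact} and~\ref{thm:asymp} are constructed in Sections 5 and 6.

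\section{Euler's Formula and Independent Sets}

We refer to \cite{MT} for basic facts on embeddings. If an embedding of a connected graph is not cellular, then the graph has a cellular embedding in a surface of smaller Euler genus. For a vertex $v$ and a vertex set $I$, let $d_I(v)$ be the number of neighbors of $v$ in $I$.

The following lemma combines the usual edge bounds for general graphs and for bipartite graphs.

\begin{lemma}\label{lem:euler}
Let $G$ be a connected graph with $n$ vertices and minimum degree at least $k\ge 3$, embedded in a closed surface of Euler genus $g$. If $I$ is an independent set of $G$, then
\[ 2g\ \ge\ 4-2n+k|I|+\frac13\sum_{v\notin I}\max\{0,\,k-2d_I(v)\}. \]
\end{lemma}
\begin{proof}
We may assume that the embedding is cellular. A {\em corner} is an occurrence of a vertex on a facial walk, so a vertex $v$ has $d(v)$ corners. Call a corner {\em free} if neither its vertex nor the two vertices next to it on the walk belong to $I$. Each edge at $v$ bounds two corners of $v$. Hence a vertex $v\notin I$ has at least $k-2d_I(v)$ free corners.

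Consider a facial walk of length $\ell\ge 3$ with $i$ corners in $I$ and $p$ free corners. We claim that
\[ \ell-2\ge i+p/3. \]
If $p=0$, this holds because $i\le\lfloor \ell/2\rfloor\le \ell-2$. If $i=0$, it holds because $p=\ell\ge3$. Suppose that $i,p\ge1$. The corners in $I$ and their successors are $2i$ distinct corners which are not free. We find one more by starting at a free corner and stopping just before the next corner in $I$. So $\ell\ge 2i+p+1$, and the claim follows.

By Euler's formula, the sum of $\ell-2$ over all faces is $2n-4+2g$. Summing the claim over all faces proves the lemma.
\end{proof}

Taking $I=\emptyset$ gives the familiar inequality
\begin{equation}\label{eq:order}
(k-6)n\le 6g-12 .
\end{equation}

\section{Technical Lemmas on Longest Cycles}

In this section and the next, $G$ is a counterexample to Theorem~\ref{thm:main} with $n$ vertices, and $Z$ is a set of $t$ vertices such that $G'=G-Z$ is not Hamiltonian. Note that $k\ge10$, and that $G'$ is $(k-t)$-connected.

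Let $C$ be a longest cycle of $G'$, with a fixed clockwise direction. Write $u^+$ for the successor of $u$ on $C$. Let $C[u,v]$ and $C^{-1}[u,v]$ be the clockwise and counterclockwise segments from $u$ to $v$.

Choose a component $H$ of $G'-V(C)$ and a vertex $h$ of $H$. Let $x_1,\dots,x_r$ be the neighbors of $H$ on $C$ in clockwise order, with indices taken modulo $r$. For $i\ne l$, let $H[x_i,x_l]$ be a path from $x_i$ to $x_l$ whose interior is nonempty and lies in $H$. The {\em gap} $Q_i$ is the path $C[x_i,x_{i+1}]-\{x_i,x_{i+1}\}$. It is nonempty, since $C$ is a longest cycle. Denote its first vertex by $a_i$ and its last vertex by $b_i$, and put
\[ A=\{a_1,\dots,a_r\},\qquad B=\{b_1,\dots,b_r\}. \]

The exchanges in the next lemma are standard (cf. \cite{CE,J}). Reversing $C$ gives the corresponding statements for $B$.

\begin{lemma}\label{lem:exchange}
(1) We have $r\ge k-t$. The set $A\cup\{h\}$ is independent, and every vertex of $G'-V(C)$ has at most one neighbor in it.\\
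(2) Let $u,u^+\in V(C)\backslash A$, and order $A$ clockwise, starting from $u^+$. Then no neighbor of $u$ in $A$ comes strictly before a neighbor of $u^+$ in $A$.\\
(3) If $uv$ is an edge of $C$ with no end in $Q_i$, then $a_iu$ and $b_iv$ are not both edges of $G$.
\end{lemma}
\begin{proof}
(1) The set $\{x_1,\dots,x_r\}$ separates $H$ from $A$ in $G'$, so $r\ge k-t$. No vertex of $H$ has a neighbor in $A$. Suppose that distinct vertices $a_i$ and $a_l$ are joined by a path $P$ of $G'$ whose interior, possibly empty, avoids $C$ and $H$. Then $H[x_i,x_l]\cup C^{-1}[x_l,a_i]\cup P\cup C[a_l,x_i]$ is a cycle longer than $C$, a contradiction. This proves (1).

(2) Suppose that $ua_l$ and $u^+a_i$ are edges and that $a_l$ comes before $a_i$. Then
\[ ua_l\cup C[a_l,x_i]\cup H[x_i,x_l]\cup C^{-1}[x_l,u^+]\cup u^+a_i\cup C[a_i,u] \]
is a cycle longer than $C$.

(3) Otherwise, replace $C[x_i,x_{i+1}]$ by $H[x_i,x_{i+1}]$, and insert $Q_i$ between $u$ and $v$. Again we obtain a longer cycle.
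\end{proof}

We now define weights on the vertices of $C$:
\[ \alpha(v)=\max\{0,\,k-2d_{A\cup\{h\}}(v)\},\qquad \beta(v)=\max\{0,\,k-2d_{B\cup\{h\}}(v)\}. \]
Among the vertices of $C$, only $x_1,\dots,x_r$ can be adjacent to $h$. Let
\[ D_A=\sum_{v\in V(C)\backslash A}\alpha(v),\qquad D_B=\sum_{v\in V(C)\backslash B}\beta(v). \]
Finally, let
\[ j=r-(k-t)\ge 0\qquad\text{and}\qquad w=|V(C)|-2r=\sum_{i=1}^r(|V(Q_i)|-1). \]

\begin{lemma}\label{lem:budget}
(1) Both $D_A$ and $D_B$ are less than $6w-3(k-4)j$.\\
(2) $w\le k+8-2t+45/(k-6)$.
\end{lemma}
\begin{proof}
(1) Let $z$ be the number of vertices of $G'-V(C)$ other than $h$, so that $n=t+2r+w+z+1$. Apply Lemma~\ref{lem:euler} to $G$ and $I=A\cup\{h\}$. By Lemma~\ref{lem:exchange}(1), each of these $z$ vertices contributes at least $k-2\ge 6$ to the sum. Hence
\begin{align*}
2g&\ge 4-2(t+2r+w+z+1)+k(r+1)+(D_A+6z)/3\\
&=(k-2)(k-t-1)+(k-4)j-2w+D_A/3.
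\end{align*}
As $2g<(k-2)(k-t-1)$, the bound for $D_A$ follows. The bound for $D_B$ follows by symmetry.

(2) By (\ref{eq:order}),
\[ (k-6)n\le 3(k-2)(k-t-1)-15\le (k-6)(3k+9-3t)+45. \]
Now use $w\le n-t-2(k-t)-1$.
\end{proof}

\section{Hamilton Cycles Avoiding $t$ Vertices}

We are going to show that the weights are too large for Lemma~\ref{lem:budget}. Let $Q_i^*$ be the path obtained from $Q_i$ by deleting $a_i$ and adding $x_{i+1}$. The paths $Q_i^*$ partition $V(C)\backslash A$, and $Q_i^*$ has as many vertices as $Q_i$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
First suppose that $t\ge 8$. Two consecutive vertices $u,u^+$ of $Q_i^*$ send at most $r+1$ edges to $A$, by Lemma~\ref{lem:exchange}(2), and only $u^+$ can be adjacent to $h$. So
\[ \alpha(u)+\alpha(u^+)\ge 2k-2(r+2)=2(t-j-2). \]
The paths $Q_i^*$ contain at least $w/2$ disjoint pairs of this kind, and hence $D_A\ge w(t-j-2)$. By Lemma~\ref{lem:budget}(1),
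\[ w(t-8)+j(3k-12-w)<0. \]
This is impossible, because Lemma~\ref{lem:budget}(2) gives $w\le k+4\le 3k-12$.

So in the following, assume that $k\ge 50$. Then Lemma~\ref{lem:budget} gives $w\le k+9$ and $j\le2$. In particular,
\begin{equation}\label{eq:small}
r\le k+2,\qquad D_A<6w\le 6k+54,\qquad D_B<6k+54 .
\end{equation}
Call a gap {\em trivial}, {\em short} or {\em long} according as it has one, two, or at least three vertices.

\medskip
\noindent{\bf Claim 1.} {\sl Any three consecutive vertices of a path $Q_i^*$ have total $\alpha$-weight at least $k-10$.}

\medskip
\noindent{\em Proof of Claim 1.} Let the vertices be $u$, $v=u^+$ and $v^+$. Only $v^+$ can be adjacent to $h$. If $v$ has no neighbor in $A$, then $\alpha(v)=k$. Otherwise, order $A$ clockwise from $v$, and let the first and last neighbors of $v$ be in positions $p$ and $q$. By Lemma~\ref{lem:exchange}(2), the neighbors of $v^+$ in $A$ lie in positions $1,\dots,p$, and those of $u$ lie in positions $q,\dots,r$. So the three vertices send at most $r+3\le k+5$ edges to $A\cup\{h\}$. Their total weight is at least $3k-2(k+5)=k-10$, as claimed.

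\medskip
\noindent{\bf Claim 2.} {\sl At least $k-14$ gaps are nontrivial.}

\medskip
\noindent{\em Proof of Claim 2.} Let there be $s$ short gaps and $\ell$ long gaps. For each long gap $Q_i$ with $q$ vertices, choose $\lfloor q/3\rfloor$ disjoint triples of consecutive vertices in $Q_i^*$. Let $T$ be the total number of chosen triples. Then $\ell\le T$. Since $q-1\le4\lfloor q/3\rfloor$ for $q\ge3$, we also have $w\le s+4T$. By Claim 1 and (\ref{eq:small}), $T(k-10)<6k+54$, and so $T\le 8$.

Next we count the edges between $A$ and the vertices $b_i$ of the short gaps. Such a vertex has no neighbor in a trivial gap, because $B$ is independent. If $Q_i$ and $Q_m$ are distinct short gaps, then at most one of $b_ia_m$ and $b_ma_i$ is an edge, by Lemma~\ref{lem:exchange}(3) applied to the edge $b_ma_m$. So there are at most $s+\binom s2+s\ell$ edges in all, and the $s$ vertices $b_i$ have total $\alpha$-weight at least $s(k-s-1-2\ell)$. None of them lies in a chosen triple. Therefore
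\[ s(k-s-1-2\ell)+T(k-10)\le D_A<6w\le 6s+24T. \]
Since $k-10\ge24$, it follows that $s(k-s-7-2\ell)<0$. Hence $s\ge k-6-2\ell$, and $s+\ell\ge k-6-\ell\ge k-14$. This proves Claim 2.

\medskip
\noindent{\bf Claim 3.} {\sl If $Q_{m-1}$ and $Q_m$ are both nontrivial, then}
\[ \alpha(b_{m-1})+\alpha(x_m)+\beta(x_m)+\beta(a_m)\ge k-12. \]

\noindent{\em Proof of Claim 3.} Without loss of generality, assume that $m=1$. Then $b_r\notin A$ and $a_1\notin B$. Consider the following subsets of $\{1,\dots,r\}$:
\begin{align*}
S_1&=\{i: a_ix_1\in E(G)\}, & S_2&=\{i: a_ib_r\in E(G)\},\\
S_3&=\{i: b_ia_1\in E(G)\}, & S_4&=\{i: b_ix_1\in E(G)\}.
\end{align*}
Note that $r\in S_4$. If $S_2=\emptyset$, then $\alpha(b_r)=k$ and we are done. So assume that $S_2\neq\emptyset$.

By Lemma~\ref{lem:exchange}(2) with $u=b_r$, every element of $S_1$ is at most $\min S_2$. By the same statement for the reversed cycle with $u=a_1$, every element of $S_3$ is at most $\min S_4$. By Lemma~\ref{lem:exchange}(3) applied to the edge $x_1a_1$, we have $S_1\cap S_3\subseteq\{1\}$.

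Let $S$ be one of $S_2$ and $S_4$ whose minimum $\theta$ is largest. Then $S_1\cup S_3\subseteq\{1,\dots,\theta\}$ and $S\subseteq\{\theta,\dots,r\}$. Hence
\[ |S_1|+|S_3|+|S|\le r+2\le k+4. \]
The sets $S_1,S_2,S_3,S_4$ correspond to the weights $\alpha(x_1)$, $\alpha(b_r)$, $\beta(a_1)$, $\beta(x_1)$, respectively, and the vertex $h$ affects only the two weights of $x_1$. So the weights corresponding to $S_1$, $S_3$ and $S$ have sum at least $3k-2(k+6)=k-12$. This proves Claim 3.

\medskip
By Claim 2, there are at most $r-k+14$ trivial gaps. So the number of indices $m$ to which Claim 3 applies is at least $r-2(r-k+14)\ge k-30$. Different indices involve different terms of $D_A+D_B$. Hence, by (\ref{eq:small}),
\[ (k-30)(k-12)\le D_A+D_B<12k+108, \]
which is false for $k\ge50$. This contradiction completes the proof. \qed

\section{Embeddings without Property $C(k-t+1,t)$}

From now on, let $c=k-t+1$. For a graph $F$, let $F+\overline K_c$ be obtained by adding $c$ independent vertices, each joined to all vertices of $F$.

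\begin{lemma}\label{lem:join}
Let $F$ be a graph on $k$ vertices, which is $(t-1)$-connected if $t\ge2$. Then $F+\overline K_c$ is $k$-connected, and it is not $C(c,t)$.
\end{lemma}
\begin{proof}
Delete at most $k-1$ vertices. Some vertex of $F$ remains. If a vertex of $\overline K_c$ also remains, the resulting graph is connected. Otherwise at most $k-1-c=t-2$ vertices of $F$ were deleted, and again it is connected. A cycle through the $c$ independent vertices uses at least $c>k-t$ vertices of $F$, so it meets every set of $t$ vertices of $F$.
\end{proof}

So $f_\Sigma(k,t)=k-t$ whenever such a join embeds in $\Sigma$. We build the joins from embeddings of multigraphs in which every face is bounded by a Hamilton cycle, and combine them by the {\em diamond sum} \cite{B,MMP}. Both ideas were used for joins with complete graphs by Ellingham and Stephens \cite{ES}.

Let $X$ be a set of $k$ vertices. A {\em frame} is a spanning forest of the complete graph on $X$ whose components are single edges, except for one path of length two when $k$ is odd. The inner vertex of this path is the {\em middle} of the frame.

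\begin{lemma}\label{lem:block}
Let $p$ be odd, and let $R_1,\dots,R_p$ be Hamilton cycles on $X$, not necessarily distinct, all containing a frame $L$. Then some multigraph on $X$ has a cellular embedding in an orientable surface with exactly $2p$ faces, two bounded by each $R_i$.
\end{lemma}
\begin{proof}
For each $i\in\mathbb Z_p$, take two oppositely oriented discs bounded by $R_i$, and glue them together along all edges not in $L$. Next consider a component $P$ of $L$, with a chosen direction. Let $D_i^+$ be the disc of the $i$th pair which traverses $P$ forwards, and let $D_i^-$ be the other one. Along the first edge of $P$, glue $D_i^+$ to $D_{i+1}^-$ for every $i$. If $P$ has a second edge, glue $D_i^+$ to $D_{i-1}^-$ along it.

All gluings are compatible with the orientations. Around an end of $P$, the $2p$ discs form a single cycle. Around the middle they appear in the order $D_i^+,D_{i+1}^-,D_{i+2}^+,\dots$, which is also a single cycle because $p$ is odd. So we obtain a closed orientable surface on which each element of $X$ is a single vertex.
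\end{proof}

\begin{lemma}\label{lem:orientable}
If $7t\le k-8$ and $(k-2)(c-2)\le 2g$, then $f_\Sigma(k,t)=k-t$ for every closed surface $\Sigma$ of Euler genus $g$.
\end{lemma}
\begin{proof}
For $t\le1$, use Theorem~\ref{thm:ringel} and Lemma~\ref{lem:join}. For $t\ge2$, let $F$ be the $\lceil (t-1)/2\rceil$th power of a cycle on $X$. Then $F$ is $(t-1)$-connected and has maximum degree at most $t$. It suffices to embed $F+\overline K_c$ in $\Sigma$.

\medskip
\noindent{\bf Claim.} {\sl Some multigraph on $X$ containing $F$ has a cellular embedding in an orientable surface $\Sigma_0$ with $c_0\le 6t+8$ faces, all bounded by Hamilton cycles.}

\medskip
\noindent{\em Proof of the Claim.} Choose a frame $L$ and a Hamilton cycle $R$ containing it. If $k$ is odd, let $v$ be the middle of $L$, and choose $L$ so that the two neighbors of $v$ in $L$ are nonadjacent in $F$.

By Vizing's theorem, the edges of $F$ which are not in $L$, and not incident with $v$ if $k$ is odd, can be partitioned into $t+1$ matchings. For each of these matchings $M$, the graph $L\cup M$ has maximum degree at most two, and each of its cycles contains at least two edges of $M$. Let $M'$ consist of one edge of $M$ from each cycle. Then both $L\cup M'$ and $L\cup(M\backslash M')$ are unions of disjoint paths, so each extends to a Hamilton cycle on $X$. Applying Lemma~\ref{lem:block} to these cycles and $R$ gives an embedding with $2(2t+3)$ faces. If $k$ is even, we are done.

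If $k$ is odd, choose a vertex $v'\neq v$ which is adjacent to $v$ in neither $F$ nor $R$. Let $L'$ be the frame contained in $R$ with middle $v'$. Every edge of $F$ at $v$ lies in a Hamilton cycle containing $L'$. Apply Lemma~\ref{lem:block} to these at most $t$ cycles and $R$, repeating $R$ if necessary to make their number odd. We obtain a second embedding, with at most $2(t+2)$ faces. Remove from each of the two embeddings the interior of one face bounded by $R$, and identify the two boundaries. This gives the desired embedding, and the Claim follows.

\medskip
The multigraph in the Claim has $kc_0/2$ edges, so $\Sigma_0$ has Euler genus $g_0=(k-2)(c_0-2)/2$. Since $7t\le k-8$, we have $c\ge c_0+1$, and
\[ 2(g-g_0)\ge (k-2)(c-c_0)>0. \]
Hence $\Sigma$ is the connected sum of $\Sigma_0$ and a surface $\Sigma'$ of Euler genus $g-g_0$. By Theorem~\ref{thm:ringel}, $K_{k,c-c_0+2}$ embeds in $\Sigma'$.

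Let $y$ be a vertex in the class of size $c-c_0+2$. Remove from $\Sigma'$ an open disc which contains $y$ and its edges, has the $k$ neighbors of $y$ on its boundary, and is otherwise disjoint from the graph. Remove the interior of one face of $\Sigma_0$, and identify the two boundaries so that the neighbors of $y$ are matched with $X$. Finally, place a new vertex in each of the other $c_0-1$ faces of $\Sigma_0$, and join it to all of $X$. There are now $(c-c_0+1)+(c_0-1)=c$ vertices joined to all of $X$. So $F+\overline K_c$ embeds in $\Sigma$.
\end{proof}

On nonorientable surfaces we can reach larger values of $t$ by using the following result.

\begin{thm}[Ellingham and Stephens \cite{ES}]\label{thm:ES}
If $n\ge3$, $m\ge n-1$ and $(m,n)\ne(4,5)$, then $K_n+\overline K_m$ embeds in the nonorientable surface of Euler genus $\lceil (m-2)(n-2)/2\rceil$.
\end{thm}

\begin{lemma}\label{lem:nonorientable}
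If $t\ge7$, $2t\le k+2$ and $(k-2)(c-2)\le 2g$, then $f_\Sigma(k,t)=k-t$ for the nonorientable surface $\Sigma$ of Euler genus $g$.
\end{lemma}
\begin{proof}
Note that $c\ge t-1\ge6$. Embed $G_1=K_{c+1}+\overline K_c$ and $G_2=K_t+\overline K_c$ as in Theorem~\ref{thm:ES}. In each case the spanning complete bipartite subgraph is embedded with the least Euler genus that Euler's formula allows. So its embedding is cellular, and all its faces have length four, except possibly for one face of length six. Choose a vertex $v_i$ of the clique of $G_i$ which is not on such an exceptional face.

A face of length four contains at most one clique edge. Hence there is at most one clique edge at $v_i$ between any two consecutive edges from $v_i$ to $\overline K_c$. At $v_1$ there is exactly one in each of the $c$ positions, since $v_1$ has $c$ neighbors in its clique.

Remove small discs around $v_1$ and $v_2$, and identify the two boundary circles so that the $c$ edges leading to $\overline K_c$ are joined in pairs. At the same time, join each of the $t-1$ clique edges at $v_2$ to the clique edge at $v_1$ in the same position, and delete the unmatched edges at $v_1$. Then contract the $c$ edges between the two copies of $\overline K_c$.

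The result is $F+\overline K_c$, where $F$ consists of two disjoint cliques of orders $c$ and $t-1$ and a matching of size $t-1$ between them. Thus $F$ has $k$ vertices and is $(t-1)$-connected. The surface is nonorientable, and its Euler genus is
\[ \frac{(c-1)(c-2)}2+\left\lceil\frac{(t-2)(c-2)}2\right\rceil=\left\lceil\frac{(k-2)(c-2)}2\right\rceil\le g. \]
Add crosscaps if necessary, and apply Lemma~\ref{lem:join}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:exact}.}
If $(k-2)(k-t-1)>2g$, apply Theorem~\ref{thm:main}. Otherwise, apply Lemma~\ref{lem:orientable} when $7t\le k-8$. When $7t>k-8$, the hypotheses imply that $t\ge7$, and Lemma~\ref{lem:nonorientable} applies. \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:duke}.}
Since $2g\ge 47\cdot48$, the graph $K_{k,k+1}$ embeds in $\Sigma$ for every $k\le49$. It is $k$-connected and is not $C(k-t+1,t)$, so the formula holds for these $k$. For $k\ge50$ and $t\le6$ we have $7t\le k-8$, and Theorem~\ref{thm:exact} applies. This proves (1). Part (2) is the case $t=0$, because $(k-1)(k-2)>2g$ if and only if $k>(3+\sqrt{8g+1})/2$. \qed

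\section{Avoiding Arbitrarily Many Vertices}

For large $t$, we need embeddings of $F+\overline K_c$ in which almost all faces are triangles. We obtain them from packings of triangles, an approach used for dense graphs by R\"odl and Thomas \cite{RT} and by Jing and Mohar \cite{JM}.

We use two known facts. First, $K_{q,q,q}$ has orientable genus $(q-1)(q-2)/2$ \cite{RY}. Second, for every $N\equiv1\pmod 6$ there is a cyclic Steiner triple system of order $N$ \cite{P}. When $N$ is prime, this partitions the edges of the complete graph on $\mathbb Z_N$ into $(N-1)/6$ circulant graphs of degree six, each of which decomposes both into triangles and into three Hamilton cycles.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:asymp}.}
By choosing $K$ large and using $K_{k,k+1}$, we may assume that $k$ is large.

Suppose that a $k$-connected graph in $\Sigma$ becomes non-Hamiltonian when some $t$ vertices are deleted. By Theorem~\ref{thm:main}, $2g\ge(k-2)(k-t-1)$. The graph that remains has minimum degree at least $k-t$, so by Dirac's theorem \cite{D1} it has at least $2(k-t)+1$ vertices. Then (\ref{eq:order}) gives $6g\ge(k-6)(2k-t+1)$. Hence $g\ge\varphi(k,t)-3k$, which proves the second assertion.

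For the first assertion, it is enough to embed a join as in Lemma~\ref{lem:join} in an orientable surface of Euler genus at most $\varphi(k,t)+O(k^{3/2})$, since we may then add handles or crosscaps. Choose a prime $N\equiv1\pmod6$ with $\sqrt k\le N\le2\sqrt k$, and let
\[ q=\left\lceil \frac kN\right\rceil,\qquad M=\left\lceil \frac cq\right\rceil,\qquad u=\min\left\{\left\lceil\frac{t+N}{6q}\right\rceil,\ \frac{N-1}6\right\}. \]
Then $Nq$, $Mq$ and $6uq$ differ from $k$, $k-t$ and $t$, respectively, by $O(\sqrt k)$.

Let $F_0$ be the union of $u$ of the circulant graphs above. By the Cauchy--Davenport theorem, $F_0$ is $6u$-connected. Let $J$ be obtained from $F_0+\overline K_M$ by replacing each vertex by $q$ independent copies and each edge by $K_{q,q}$. The copies of the vertices of $F_0$ induce a $6uq$-connected graph. Delete $Nq-k<N$ of its vertices, and call the result $F$. If $u<(N-1)/6$, then $6uq\ge t+N$, so $F$ is $t$-connected. Otherwise $F$ is a complete multipartite graph with $O(k^{3/2})$ missing edges, and we add them at the cost of one handle each. Apart from these edges, $F+\overline K_c$ is a subgraph of $J$. So it remains to embed $J$.

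Choose $\min\{u,\lfloor M/6\rfloor\}$ of the circulant graphs in $F_0$. Each consists of six matchings of size $(N-1)/2$ and three further edges. Assign each of these matchings to a different vertex of $\overline K_M$, so that every matching edge forms a triangle with that vertex. Decompose the other circulant graphs of $F_0$ into triangles. The graph $F_0+\overline K_M$ has $N(M+3u)$ edges, and these edge-disjoint triangles cover all but at most $N\max\{0,M-6u\}+O(N)$ of them.

In $J$, each triangle becomes a copy of $K_{q,q,q}$, and each uncovered edge becomes a copy of $K_{q,q}$. These embed in orientable surfaces of Euler genus at most $q^2$ and $q^2/2$, respectively. There are $O(N^2)$ pieces, each with at most $3q$ vertices. So $J$ is obtained from their disjoint union by $O(N^2q)$ identifications of vertices, each of which costs at most one handle. The resulting orientable surface has Euler genus at most
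\[ q^2\left(\frac{N(M+3u)}3+\frac{N\max\{0,M-6u\}}6\right)+O(k^{3/2}). \]
This equals
\[ \frac{k(2k-t)}6+\frac{k\max\{0,k-2t\}}6+O(k^{3/2})=\varphi(k,t)+O(k^{3/2}), \]
and the proof is complete. \qed

\section{Concluding Remarks}

Theorem~\ref{thm:main} leaves out only finitely many pairs $(k,t)$, namely those with $k\le49$ and $t\le7$. We have not tried to optimize these constants. The statement is false for $k=3$ and $t=0$, because there are non-Hamiltonian 3-connected plane graphs. It is natural to ask whether it holds for all $k\ge4$. For $k=4$ and $t=0$, it says that 4-connected graphs on the sphere, the projective plane, the torus and the Klein bottle are Hamiltonian. The first two cases are the theorems in \cite{T,TY}, and the toroidal case is the conjecture of Gr\"unbaum and Nash-Williams. Our method says nothing about these cases, since it relies on (\ref{eq:order}) to bound the number of vertices.

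Outside the ranges of Theorem~\ref{thm:exact}, we have determined the threshold only asymptotically. We expect the formula in Theorem~\ref{thm:exact} to hold on orientable surfaces for all $t$ up to about $k/2$. An exact answer for larger $t$ seems to require nearly triangular embeddings of $k$-regular graphs with $2k-t+1$ vertices and an independent set of size $k-t+1$.

The value of the corresponding function for triangulations of $\Sigma$ is also asked for in \cite{GPYZ}. Theorem~\ref{thm:main} applies to triangulations, but the embeddings of Section 5 are in general not triangular. So the finite values for that family remain to be determined.

\end{document}
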